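\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{question*}{Question}
\newtheorem*{rmk*}{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Rone}{\textup{(R$_1$)}}

\title{Perinormality -- one element is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Epstein and Shapiro's characterizations of perinormality for universally catenary domains. The argument adjoins a single element to a localization of the ring. It does not use Krull domains, the Mori--Nagata theorem, or the theorems of Ratliff and McAdam that appear in earlier proofs. It also shows that one of the two characterizations holds for every Noetherian domain.
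\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every localization of an integral domain $R$ satisfies going-down over $R$. Epstein and Shapiro \cite{ES} call $R$ \emph{perinormal} if no other local overring does so, and they show that Krull domains have this property. Among the local overrings with going-down, the easiest to recognize are those whose prime spectrum is the same as that of some $R_\p$. This leads to a question:
\begin{itemize}
\item Is it enough to test perinormality on these overrings?
\end{itemize}
Their main characterization \cite[Theorem 4.7]{ES} says that it is enough when $R$ is universally catenary. If $R$ also satisfies \Rone, then only the overrings integral over $R_\p$ need to be tested.

We know of two earlier proofs. Both start with a local going-down overring $(S,\n)$, show that all of $S$ is integral over $R_{\n\cap R}$, and then show that no prime splits in $S$. In both, the first step rests on the Mori--Nagata theorem that the integral closure $R'$ is a Krull domain. It also requires that height one primes of $R'$ contract to height one primes, which \cite[Lemma 4.3]{ES} deduces from the dimension formula and a theorem of Ratliff. For the second step, Epstein and Shapiro use the Krull property again \cite[Proposition 3.9, Lemmas 4.1 and 4.2]{ES}. Dumitrescu and Rani \cite[Section 4]{DR-zd}, who allow zero divisors, use instead a version of McAdam's theorem on going-down in integral overrings \cite[Theorem 2]{Mc}. Klawa's graded analogue \cite[Theorem 2.25]{Kl} follows the first route.

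The proof given here omits both steps. If $S\neq R_{\n\cap R}$, then an associated prime of the module $S/R_{\n\cap R}$ supplies a prime $\p$ and an element $x\in S\setminus R_\p$ such that $R_\p$ and $R_\p[x]$ share the ideal $\p R_\p$. Such an extension is automatically finite, and it can change the spectrum only over the closed point. So we never need to determine the structure of $S$ or of $R'$, and catenarity is used only to compare two chains of primes in $R_\p[X]$.

Some of the ingredients are familiar. The choice of $x$ is borrowed from the textbook proof that principal ideals in a normal Noetherian domain have no embedded primes (cf.\ \cite[Theorems 11.2 and 11.5]{Mats}). Primes minimal over ideals of denominators were used by Dumitrescu and Rani \cite{DR-note} to show that P-domains are perinormal. Our use of the principal ideal theorem is a stripped-down form of McAdam's argument, as presented in \cite[Theorem 26]{DR-zd}. The comparison of primes away from a shared ideal is standard (cf.\ \cite[Corollary 4.5]{ES}). Our contribution is the reduction of the whole theorem to the ring $R_\p[x]$.

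Section~\ref{sec:prelim} gives the definitions and lists the textbook facts we use. Section~\ref{sec:one} contains two lemmas on overrings generated by one element. In Section~\ref{sec:main} we prove the Epstein--Shapiro theorem (Theorem~\ref{thm:main}) and note what the argument gives without catenarity (Corollary~\ref{cor:noeth}). Section~\ref{sec:Q} poses a question.

\smallskip
\noindent\textbf{Conventions:} Rings are commutative and unital, and local rings need not be Noetherian. The letter $K$ denotes the fraction field of the domain under discussion. The \emph{overrings} of that domain are the subrings of $K$ containing it.

\section{Definitions and standard facts}\label{sec:prelim}

An extension $R\subseteq S$ satisfies \emph{going-down} if, for each $Q\in\Spec S$, every prime of $R$ inside $Q\cap R$ is the contraction of a prime inside $Q$. In other words, each map $\Spec S_Q\to\Spec R_{Q\cap R}$ is surjective. The map $\Spec S\to \Spec R$ is \emph{order-reflecting} if $P\cap R\subseteq Q\cap R$ implies $P\subseteq Q$. Such a map is necessarily injective.

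\begin{defn}
A domain $R$ is
\begin{itemize}
\item \emph{perinormal} if each local overring with going-down over $R$ is a localization of $R$;
\item \Rone\ if its localizations at height one primes are valuation domains;
\item \emph{universally catenary} if it is Noetherian and, in any finitely generated $R$-algebra, saturated chains of primes with the same endpoints have the same length.
\end{itemize}
\end{defn}

Universal catenarity passes to localizations. Beyond this, we use the following facts, all found in \cite[\S\S 6, 9--11, 13]{Mats}.
\begin{itemize}
\item A nonzero module over a Noetherian ring has an associated prime, that is, a prime that is the annihilator of an element.
\item Module-finite extensions are integral. In an integral extension, lying-over holds, and a prime is maximal exactly when its contraction is.
\item A one-dimensional Noetherian local domain is integrally closed exactly when it is a valuation domain.
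\item (Principal ideal theorem.) In a Noetherian domain, a prime minimal over a nonzero principal ideal has height one.
\end{itemize}

\section{Overrings generated by one element}\label{sec:one}

The first lemma of this section is the core of the proof. It needs no chain condition beyond the Noetherian one.

\begin{lemma}\label{lem:one}
Let $(A,\m)$ be a Noetherian local domain, and let $(T,\n)$ be a local overring such that $\Spec T\to\Spec A$ is surjective. Suppose that $x\in T\setminus A$ satisfies $\m x\subseteq A$. Put $B:=A[x]$ and $M:=\n\cap B$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $B$ is module-finite over $A$, and $M$ is a maximal ideal of $B$.
\item $\Spec B_M\to\Spec A$ is an order-reflecting bijection.
\item Every maximal ideal of $B$ other than $M$ has height one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Surjectivity gives $\n\cap A=\m$. Hence $\m x\subseteq \n\cap A=\m$, and so $\m B=\m$. As $A\neq K$, there is a nonzero $a\in\m$. Then $B\subseteq a^{-1}A$, so $B$ is a finite $A$-module. The maximal ideals of $B$ are therefore the primes containing $\m$, and $M$ is one of them.

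(2) Every prime of $A$ is contracted from $T$, hence from a prime of $B$ inside $M$. So the map is surjective. Next, if $P,Q\in\Spec B$ and $Q$ is not maximal, then
\begin{equation}\tag{$*$}\label{eq:star}
P\cap A\subseteq Q\cap A\quad\Longrightarrow\quad P\subseteq Q,
\end{equation}
because $\m P\subseteq P\cap A\subseteq Q$ while $\m\nsubseteq Q$. For primes $P,Q\subseteq M$, the only remaining case of \eqref{eq:star} is $Q=M$, which is trivial. Thus the map is order-reflecting, and hence injective.

(3) Let $N\neq M$ be a maximal ideal, and pick $t\in N\setminus M$. Let $P\subseteq N$ be a prime minimal over $tB$. It has height one by the principal ideal theorem. By (2), there is a prime $Q\subseteq M$ with $Q\cap A=P\cap A$. If $P$ were not maximal, then $Q$ would not be either, and \eqref{eq:star} would give $t\in P\subseteq Q\subseteq M$. So $P$ is maximal, and $N=P$.
\end{proof}

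The second lemma is a very special case of the dimension formula \cite[Theorem 15.6]{Mats}. We prove it directly from the definition.

\begin{lemma}\label{lem:chains}
Let $(A,\m)$ be a universally catenary local domain, and let $A[x]$ be an integral overring with a maximal ideal $N$ of height one. Then $\dim A=1$.
\end{lemma}

\begin{proof}
Note that $A\neq K$, since $A[x]$ is not a field. Write $A[x]=A[X]/I$ and $N=J/I$, with $X$ an indeterminate. The prime $I$ is nonzero and $I\cap A=0$, so $I$ corresponds to a nonzero prime of $K[X]$ and has height one. Hence the chain $0\subsetneq I\subsetneq J$ is saturated, and by catenarity $J$ has height two.

On the other hand, $J$ is a maximal ideal containing $\m$, and $\m[X]$ is not maximal. A prime $\q$ with $0\subsetneq\q\subsetneq\m$ would therefore give the longer chain
\[
0\subsetneq\q[X]\subsetneq\m[X]\subsetneq J.
\]
So no such $\q$ exists.
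\end{proof}

\section{Characterizations of perinormality}\label{sec:main}

In this section we prove the theorem, and then see how much of it holds for an arbitrary Noetherian domain.

\begin{thm}[{\cite[Theorem 4.7]{ES}}]\label{thm:main}
For a universally catenary domain $R$, the conditions below are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ is perinormal.
\item If $\p\in\Spec R$ and $S$ is an overring of $R_\p$ for which $\Spec S\to\Spec R_\p$ is an order-reflecting bijection, then $S=R_\p$.
\item $R$ is \Rone, and the assertion in \textup{(b)} holds whenever $S$ is integral over $R_\p$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\implies$ (b): We argue as in \cite{ES}. Since contraction identifies the posets $\Spec S$ and $\Spec R_\p$, the ring $S$ is local, its maximal ideal lies over $\p$, and $R\subseteq S$ satisfies going-down. So $S=R_W$ for a multiplicative set $W$. The elements of $W$ are units of $S$, so they lie outside $\p$. Hence $S=R_\p$.

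(b) $\implies$ (c): Only \Rone\ needs proof. Let $\p$ have height one, let $C$ be the integral closure of $R_\p$, and let $M$ be a maximal ideal of $C$. Each nonzero prime of the overring $C$ has nonzero contraction, so it lies over $\p R_\p$ and is maximal. Thus $C_M$ has exactly two primes, which lie over $0$ and $\p R_\p$. By (b), $C_M=R_\p$. So $R_\p$ is integrally closed, and hence is a valuation domain.

(c) $\implies$ (a): Let $(S,\n)$ be a local overring of $R$ with going-down, and suppose that $S$ strictly contains $D:=R_{\n\cap R}$. The $D$-module $S/D$ has an associated prime. That is, there are an element $x\in S$ and a prime $\p\subseteq\n\cap R$ of $R$ such that
\[
\{d\in D\mid dx\in D\}=\p D.
\]
Put $A:=R_\p=D_{\p D}$ and $\m:=\p A$. Then $x\notin A$ and $\m x\subseteq A$. By going-down, some prime $Q$ of $S$ lies over $\p$, and $\Spec S_Q\to\Spec A$ is surjective. So Lemma~\ref{lem:one} applies with $T=S_Q$. Let $B=A[x]$ and $M$ be as in that lemma; in particular, $B$ is a proper integral overring of $A$.

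If $B$ is local, then $B=B_M$, and Lemma~\ref{lem:one}(2) contradicts (c). Otherwise $B$ has a maximal ideal of height one by Lemma~\ref{lem:one}(3), so $\dim A=1$ by Lemma~\ref{lem:chains}. Then $A$ is integrally closed by \Rone, which is again a contradiction. Hence $S=R_{\n\cap R}$.
\end{proof}

\begin{rmk*}
Dumitrescu and Rani \cite[Theorem 24]{DR-zd} replace universal catenarity and \Rone\ by the assumption that $R$ is Noetherian and $R_{P\cap R}$ is a DVR for each height one prime $P$ of $R'$. The proof of (c) $\implies$ (a) works in that setting too, without Lemma~\ref{lem:chains}. Indeed, the integral closure of $A$ is a localization of $R'$. Any of its primes lying over a height one maximal ideal of $B$ has height one by incomparability, and contracts to $\m$. So if $B$ is not local, $A$ is a DVR.
\end{rmk*}

The same argument shows that the equivalence of (a) and (b) does not depend on catenarity, a fact we have not found in the earlier papers. It also gives a test involving one element at a time.

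\begin{cor}\label{cor:noeth}
For any Noetherian domain $R$, conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:main} are equivalent to each other and to the following.
\begin{enumerate}
\item[\textup{(d)}] If $\p\in\Spec R$ and $x\in K\setminus R_\p$ satisfy $x\p R_\p\subseteq\p R_\p$, then $R_\p[x]$ has at least two maximal ideals of height greater than one.
\end{enumerate}
\end{cor}

\begin{proof}
(a) $\implies$ (b): The proof above used no hypothesis on $R$.

(b) $\implies$ (d): Suppose (d) fails for $\p$ and $x$, and put $A:=R_\p$ and $B:=A[x]$. As in Lemma~\ref{lem:one}(1), $B$ is finite over $A$. Choose a maximal ideal $M$ of $B$ such that all the others have height one. Then every nonmaximal prime of $B$ lies in $M$, so $\Spec B_M\to\Spec A$ is surjective by lying-over. Lemma~\ref{lem:one}(2), with $T=B_M$, shows that $B_M$ violates (b).

(d) $\implies$ (a): The first paragraph of the proof of (c) $\implies$ (a) requires only that $R$ be Noetherian. If $R$ is not perinormal, it produces $\p$ and $x\notin R_\p$ to which Lemma~\ref{lem:one} applies. We have $x\p R_\p\subseteq\p R_\p$ by the proof of part (1) of that lemma, so part (3) shows that (d) fails.
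\end{proof}

In contrast, (c) does not imply (a) for all Noetherian domains. The known counterexample is an instance of the case that Lemma~\ref{lem:chains} rules out.

\begin{example}
Nagata \cite[Appendix, Example 2]{Nag} constructs a Noetherian local domain $A=k+J$, with $k$ a field, whose integral closure $B$ has exactly two maximal ideals $M$ and $N$. They have heights two and one respectively, both have residue field $k$, and $J=M\cap N$. Epstein and Shapiro \cite[Example 4.9]{ES} show that $A$ satisfies (c) but is not perinormal. To see the second assertion from Corollary~\ref{cor:noeth}, take $x\in N\setminus M$. Then $xJ\subseteq J$, and $B=A[x]$ because $B/J\cong k\times k$. So (d) fails.
\end{example}

\section{A question}\label{sec:Q}

Our proof that (b) implies (a) uses the Noetherian hypothesis to find an associated prime and to control the ring $A[x]$. We do not know whether the hypothesis can be removed.

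\begin{question*}
Is every integral domain that satisfies condition (b) of Theorem~\ref{thm:main} perinormal?
\end{question*}

\end{document}
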